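# Interactive distributed reception - Capacity with many agents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a multi-antenna transmitter that is observed by many agents in independent Gaussian noise. The agents report to a destination over lossless links of total capacity $C$, and the destination has a feedback link. Neither the codebook nor the processing at the agents is restricted. We show that the capacity in the limit of many agents is

$$\min_{\gamma\ge1}\Big\{\frac C\gamma+\Big(1-\frac1\gamma\Big)C_{BC}(\gamma P)\Big\},$$

where $P$ is the power and $C_{BC}$ is the sum capacity of the broadcast channel to the agents. Any positive feedback rate suffices, and unlimited feedback gives no more. The optimal scheme sends thin dirty paper layers at rates that a typical agent cannot decode, and searches for one agent whose noise happens to favor each layer. With single antennas, it strictly beats decoding, Gaussian compression and their known combinations whenever one agent cannot decode at rate $C$. We also find the many-receiver capacity for a common message sent to receivers that confer over a shared medium.

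## I. Introduction

A signal that is too weak for any one receiver may be decoded if many receivers pool what they hear. We ask how much can be conveyed when receivers are plentiful and only the number of bits they exchange is limited. Two networks are considered. The first is the parallel relay network of Schein and Gallager [3], with lossless relay links and with feedback from the destination. In the second there is no destination: the receivers confer, and each must decode. This is the interactive decoding problem of Draper, Frey and Kschischang [4], also studied in [5]. In both networks we let the number of receivers grow at a fixed total rate, as in the CEO problem [6].

The closest work is that of Sanderovich, Shamai and Steinberg [1], who treat one-way links. Their bounds below the cut-set bound assume a nomadic transmitter, that is, a Gaussian codebook which the agents do not know. See also [2], [7]. For unrestricted codes, parallel relay networks have been approximated within a gap logarithmic in the number of relays [8], which diverges in our limit. The cut-set bound has been improved for one relay [9]–[11] and for two [12], [13], but with independent Gaussian noises these bounds leave a gap to the known achievable rates. To our knowledge, the limiting capacity of the first network was known only when the links are so slow that decoding at the agents fills them. That of the second was not known for any positive conference rate. We determine both.

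The key idea comes from [1]. Part of each link is spent on describing noise. This part is lost to the message, and yet little of the signal gets through unless it is spent. In [1] the second statement is proved for Gaussian codebooks by the entropy power inequality. We use a version that holds for every codebook and survives interaction. We then meet it with a scheme in which the rate spent on noise does nothing but name an agent.

Several other ingredients are borrowed. The one-relay form of our entropy inequality is a step in the work of Liu and Özgür [10], and rests on Borell's reverse hypercontractivity [14]. Auxiliary receivers are used in [15], [16], and the product form of an interactive transcript is standard in communication complexity, see [17]. Dirty paper coding [18] toward the agents appears in [1]. Threshold decoding and maximum correlation encoding of thin layers are used for sparse regression codes [19], [20]. Reporting an extreme observation is familiar from distributed estimation [21] and multiuser diversity [22]. The new points are the polling scheme and the fact that it meets the upper bound exactly.

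Section II defines the first network. Section III presents the polling scheme, and Section IV the upper bound and the capacity. Section V evaluates the single antenna case. Section VI treats conferring receivers, and Section VII concludes. The longer proofs are in the appendices.

## II. Setting and Model definition

Logarithms are natural and rates are in nats per channel use. Signals are real, and a complex channel is covered by doubling the dimensions. The standard Gaussian density, in any dimension, is denoted by $\phi$.

The transmitter has $t$ antennas. There are $J$ classes of agents, with $r$ agents in each. Class $j$ has a fixed nonzero channel matrix $H_j$ with $t$ columns, known to all. Agent $i$, of class $j(i)$, observes

$$Y_i(k)=H_{j(i)}X(k)+Z_i(k),\qquad k=1,\dots,n. \tag{1}$$

The noises are standard Gaussian and independent across agents and time. The message $M$ is uniform, and $\frac1n\sum_k \mathrm E\|X(k)\|^2\le P$, where $P>0$.

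At time $k$ the transmitter sends $X(k)$. Each agent then puts a symbol from a finite alphabet $\mathcal V_i(k)$ on its link. Finally, the destination sends a feedback symbol from a finite alphabet $\mathcal F(k)$. An alphabet may have size one. Each symbol is a function of what its sender knows at that moment, and

$$\sum_k\log|\mathcal V_i(k)|\le nC_i,\qquad \sum_iC_i\le C,\qquad \sum_k\log|\mathcal F(k)|\le nC_f. \tag{2}$$

Agents of one class have equal $C_i$, and the division of $C$ among the classes is free. The feedback has rate $C_f\in(0,\infty]$. It may be heard by the agents, by the transmitter, or by both, and our results are the same in the three cases.

The destination decodes from the collection $V$ of all link symbols. Let $R_r(C)$ be the supremum of the rates achievable with vanishing average error probability.

Let $C_{BC}(P)$ be the sum capacity of the Gaussian broadcast channel with matrices $H_1,\dots,H_J$ and power $P$. Its two standard expressions are recalled in Lemma 2. Define

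$$R^*(C)=\min_{\gamma\ge1}\Big\{\frac C\gamma+\Big(1-\frac1\gamma\Big)C_{BC}(\gamma P)\Big\}. \tag{3}$$

## III. Polling scheme

**Proposition 1.** *For every $\gamma>1$ and $\epsilon_0>0$ there is a $C$ such that, for all sufficiently large $r$,*

$$R_r(C)\ge \frac C\gamma+\Big(1-\frac1\gamma\Big)C_{BC}(\gamma P)-\epsilon_0. \tag{4}$$

*When the agents hear the feedback, the transmitter need not use it, and each codeword has energy at most $nP$.*

The proof is in Appendix B. For orientation, consider $Y_i=X+Z_i$. The signal is a sum of thin layers of block length $m$. Take a layer of power $\Delta$. Dirty paper coding removes the earlier layers, and the later ones have total power $p$.

An agent decodes the layer only if its noise has an unusually large component along the transmitted codeword. We set the threshold so that this has probability about $e^{-mQ_\ell}$, where

$$Q_\ell=\frac{\Delta\,(1-1/\gamma)^2}{2(p+1/\gamma)^2}.$$

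The destination polls agents until one succeeds. Naming that agent costs $Q_\ell$, and its report carries

$$R_\ell\approx\frac{\Delta}{2(p+1/\gamma)}+\frac{Q_\ell}{\gamma-1}.$$

The first terms add up to $\frac12\log(1+\gamma P)$, and the links carry $\sum_\ell(R_\ell+Q_\ell)$. Eliminating $\sum_\ell Q_\ell$ gives (4).

**Remark 1.** The feedback only stops the polling. Without it, the number of successful agents in a layer is roughly Poisson, so that the scheme either misses layers or pays for repeated reports.

## IV. Upper Bounds

### A. The rate spent on noise

The quantity $H(V|M)$ is the part of the link rate that describes noise. As in [1], it is lost to the message:

$$I(M;V)\le nC-H(V|M). \tag{5}$$

To bound what it can buy, fix $\gamma>1$ and stack $H_1,\dots,H_J$ into a matrix $H$. Let $N$ be a positive definite matrix whose $J$ diagonal blocks are identities. Define an auxiliary observation, seen by no one in the network,

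$$W(k)=HX(k)+\gamma^{-1/2}G(k),\qquad G(k)\sim\mathcal N(0,N).$$

The $G(k)$ are i.i.d. and independent of $(M,V)$. Write $W_j$ and $G_j$ for the blocks of class $j$, over all $n$ times.

**Lemma 1.** *For any number of agents and any feedback,*

$$I(M;V,W)\le I(X;W)+\frac{H(V|M)}{\gamma-1}. \tag{6}$$

*Proof.* A value $v$ of $V$ determines all the feedback symbols. Let $x(\mu,v)$ be the input sequence sent for message $\mu$ under this feedback. Let $\mathcal A_{i,v}$ be the set of observation sequences for which agent $i$, under this feedback, sends the symbols that $v$ assigns to it. Induction on time gives two facts.

- (a) For any fixed sequences $(y_i)$, exactly one $v$ satisfies $y_i\in\mathcal A_{i,v}$ for all $i$.
- (b) Given $M=\mu$, we have $V=v$ if and only if $H_{j(i)}x(\mu,v)+Z_i\in\mathcal A_{i,v}$ for all $i$.

By (b) and the independence of the noises,

$$\Pr(v|\mu)=\prod_i\Pr\big(H_{j(i)}x(\mu,v)+Z_i\in\mathcal A_{i,v}\big).$$

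With independent standard Gaussian vectors $Z_i'$, put

$$q(v|w)=\prod_i\Pr\big(w_{j(i)}+\sqrt{1-1/\gamma}\,Z_i'\in\mathcal A_{i,v}\big).$$

By (a), $q(\cdot|w)$ is a probability distribution.

Given $M=\mu$ and $V=v$, we have $W_j=H_jx(\mu,v)+\gamma^{-1/2}G_j$, where each $G_j$ is standard Gaussian. Apply Lemma 3, with $\rho^2=1/\gamma$, to each set $\mathcal A_{i,v}-H_{j(i)}x(\mu,v)$ and add over $i$. This gives

$$\mathrm E[\log q(v|W)\mid M=\mu,V=v]\ge\frac{\gamma}{\gamma-1}\log\Pr(v|\mu).$$

Hence $H(V|W)\le-\mathrm E\log q(V|W)\le\frac{\gamma}{\gamma-1}H(V|M)$.

Since $X$ is a function of $(M,V)$, we have $h(W|M,V)=h(W|X)$. Therefore

$$I(M;V,W)=h(W)+H(V|W)-H(V|M)-h(W|X),$$

and (6) follows. ∎

**Proposition 2.** *For every $r$ and $C$, $R_r(C)\le R^*(C)$.*

*Proof.* Let $\gamma>1$ and $\Sigma=\frac1n\sum_k\mathrm E X(k)X(k)^T$. The Gaussian maximum entropy bound gives

$$I(X;W)\le\tfrac n2\log\det(I+\gamma N^{-1}H\Sigma H^T).$$

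Add (5) with weight $1/\gamma$ to (6) with weight $1-1/\gamma$. The terms in $H(V|M)$ cancel. Maximize over $\Sigma$ and take the infimum over $N$. By Lemma 2,

$$\tfrac1nI(M;V)\le \frac C\gamma+\Big(1-\frac1\gamma\Big)C_{BC}(\gamma P).$$

For $\gamma=1$ this follows from (5) alone. Fano's inequality completes the proof. ∎

### B. Capacity

**Proposition 3.** *For all channel matrices, all $P>0$ and $C\ge0$, and every positive feedback rate,*

$$\lim_{r\to\infty}R_r(C)=R^*(C).$$

*Proof.* Let $f(C)=\liminf_rR_r(C)$. Time sharing makes each $R_r$ concave. So $f$ is concave and nondecreasing, with $0\le f(C)\le C$. By Proposition 1, for every $\gamma>1$,

$$\sup_{C'}\{f(C')-C'/\gamma\}\ge(1-1/\gamma)\,C_{BC}(\gamma P). \tag{7}$$

In particular, $f$ is unbounded.

Fix $C>0$. A supergradient of $f$ at $C$ lies in $(0,1]$, so we may write it as $1/\gamma$. Then $f(C)-C/\gamma$ equals the left side of (7). If $\gamma>1$, this gives $f(C)\ge R^*(C)$. If $\gamma=1$, taking $C'=0$ gives $f(C)\ge C\ge R^*(C)$. Proposition 2 supplies the reverse inequality, and also covers $C=0$. ∎

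### C. Discussion

From (3), $R^*(C)=C$ if and only if $C\le C_{BC}(P)$. Beyond this point some link rate must be spent on noise. At the margin, a fraction $1/\gamma$ of any added link rate becomes message rate, where $\gamma$ is the minimizer in (3).

The upper bound allows the feedback to repeat all of $V$. It therefore also covers agents that overhear each other's reports.

## V. Single Antenna Case and Numerical Example

Let $Y_i=X+Z_i$ and $C_0=\frac12\log(1+P)$. For large $r$ the cut-set bound is $C$.

**Corollary 1.** *If $C\le C_0$, then $R^*(C)=C$. For $C>C_0$ the capacity is traced by $\gamma>1$ as*

$$C=\tfrac12\log(1+\gamma P)+\frac{\gamma(\gamma-1)P}{2(1+\gamma P)},\qquad R^*=\tfrac12\log(1+\gamma P)+\frac{(\gamma-1)P}{2(1+\gamma P)}. \tag{8}$$

*Proof.* Here $C_{BC}(P)=\frac12\log(1+P)$. Let $c(\gamma)$ be the first expression in (8), which increases from $C_0$ to infinity. The derivative of the objective in (3) is $(c(\gamma)-C)/\gamma^2$. ∎

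The schemes of [1], [2] superimpose a decoded layer on a layer of power $P_2\le P$, which is compressed as in the CEO problem. With many agents they give

$$R=\tfrac12\log\frac{1+P}{1+P_2}+\tfrac12\log(1+2P_2Q),\qquad R+Q\le C, \tag{9}$$

where $Q$ is the rate spent on noise. Let $R_{CEO}$ be the nomadic rate, obtained with $P_2=P$.

**Corollary 2.** *For every $C>C_0$, the capacity strictly exceeds all rates obtained from (9) by time sharing and power control. Moreover, $R^*-R_{CEO}\to\frac12$ as $C\to\infty$.*

*Proof.* Take $\gamma$ from (8), and let $\gamma'=\max\{1,\gamma-1\}<\gamma$. For $u,y\ge0$ we have $1+uy\le e^u(1+y)$. With $u=2Q/(\gamma-1)$ and $y=(\gamma-1)P_2$, this shows that (9) implies

$$R-\frac{Q}{\gamma-1}\le\tfrac12\log(1+\gamma'P).$$

Hence $R\le C/\gamma+(1-1/\gamma)\frac12\log(1+\gamma'P)$. This bound is concave in $(C,P)$, so it survives time sharing, and it is less than $R^*$.

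As $C\to\infty$, (8) gives $R^*=\frac12\log(2CP)+\frac12+o(1)$, while (9) gives $R_{CEO}=\frac12\log(2CP)+o(1)$. ∎

The table shows the rates for $P=1$, without time sharing in the last two rows.

| $\gamma$ | 1.5 | 2 | 3 | 5 | 10 |
|---|---|---|---|---|---|
| $C$ (cut-set bound) | 0.61 | 0.88 | 1.44 | 2.56 | 5.29 |
| Capacity $R^*$ | 0.56 | 0.72 | 0.94 | 1.23 | 1.61 |
| $R_{CEO}$ | 0.26 | 0.36 | 0.52 | 0.76 | 1.12 |
| Decoding at the agents | 0.35 | 0.35 | 0.35 | 0.35 | 0.35 |

## VI. Receivers that Confer, with No Destination

Now $r$ receivers observe $Y_i=X+Z_i$, and every codeword has energy at most $nP$. After reception they hold a conference of finitely many steps. At each step a designated receiver announces a symbol from a finite alphabet. The symbol depends on its own observation and on the earlier symbols, and everyone hears it. The logarithms of the alphabet sizes add up to at most $nC$. Every receiver must decode $M$, and the transmitter gets no feedback. Let $R_r^{\rm conf}(C)$ be the capacity.

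**Proposition 4.** *With $R^*$ and $C_0$ as in Section V,*

$$\lim_{r\to\infty}R_r^{\rm conf}(C)=R^*(C+C_0)=\min_{\gamma\ge1}\Big\{\frac{C+C_0}{\gamma}+\frac{\gamma-1}{2\gamma}\log(1+\gamma P)\Big\}.$$

The proof is in Appendix C. A receiver's own observation is thus worth exactly $C_0$ nats of link rate.

## VII. Conclusion

We found the many-agent capacity of the Gaussian distributed receiver with feedback, and of the Gaussian common message channel with conferring receivers. In both, the balance between message and noise introduced in [1] can be made exact for unrestricted codes.

The results are limits. The scheme uses a number of agents exponential in its inner block length, and we do not claim that it is optimal for a fixed $r$. The capacity with no feedback at all also remains open. Proposition 2 applies to it, but Proposition 1 does not.

## Appendix A. Useful definitions and Lemmas

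The first three lemmas are known.

**Lemma 2** (sum capacity [23], [24]). *We have*

$$C_{BC}(P)=\max\sum_{j=1}^J\tfrac12\log\frac{\det(I+H_jK_jH_j^T)}{\det(I+H_jK_{j+1}H_j^T)}=\inf_N\max_\Sigma\tfrac12\log\det(I+N^{-1}H\Sigma H^T).$$

*The first maximum is over the orderings of the classes and over $K_1\succeq\dots\succeq K_{J+1}=0$ with $\operatorname{tr}K_1\le P$. The matrix $N$ is as in Section IV, and $\Sigma\succeq0$ has trace at most $P$.*

**Lemma 3** ([14], see [10, Lemma 1]). *Let $G,Z'$ be independent standard Gaussian vectors, let $0<\rho<1$, and let $\mathcal A$ be measurable. Then*

$$\mathrm E\log\Pr\big(\rho G+\sqrt{1-\rho^2}Z'\in\mathcal A\mid G\big)\ge\frac{\log\Pr(G\in\mathcal A)}{1-\rho^2}.$$

**Lemma 4** (a consequence of Talagrand's inequality [25]). *If $\psi$ is $\Lambda$-Lipschitz and $\lambda$ is a probability law, then $\mathrm E_\lambda\psi-\mathrm E_\phi\psi\le\Lambda\sqrt{2D(\lambda\|\phi)}$.*

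For $\eta>0$, divide the positions $1,\dots,r_0$ into consecutive groups. Group $g$ ends at

$$n_g=\min\{r_0,\lfloor(1+\eta)n_{g-1}\rfloor+1\},\qquad n_0=0.$$

There are at most $2+\log r_0/\log(1+\eta)$ groups.

**Lemma 5.** *Suppose that each position is flagged independently with probability $\pi$. Poll the groups in order, and stop after the first group that contains a flag. The expected number of flags found is at most $1+\eta$, for every $\pi$.*

*Proof.* Assume $\pi>0$. If position $k$ is in group $g$, then $n_{g-1}\ge(k-1)/(1+\eta)$. The expectation is therefore at most

$$\sum_{k\ge1}\pi(1-\pi)^{(k-1)/(1+\eta)}=\frac{\pi}{1-(1-\pi)^{1/(1+\eta)}}\le1+\eta.$$

The last step uses $(1-\pi)^\alpha\le1-\alpha\pi$ for $0<\alpha<1$. ∎

## Appendix B. Proof of Proposition 1

We first assume that the agents hear the feedback.

### A. Code construction

Fix $P'<P$. By Lemma 2, after ordering the classes, there are $K_1\succeq\dots\succeq K_{J+1}=0$ with $\operatorname{tr}K_1\le P'$ and

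$$C_{BC}(\gamma P')=\sum_j\tfrac12\log\frac{\det(I/\gamma+H_jK_jH_j^T)}{\det(I/\gamma+H_jK_{j+1}H_j^T)}.$$

Write each $K_j-K_{j+1}$ as a sum of matrices $vv^T$ with $\|v\|^2\le\delta$. List the vectors, class after class, as $v_1,\dots,v_L$. Each defines a layer. For a layer $\ell$ of class $j$, put

$$B_\ell=\frac I\gamma+\sum_{k\ge\ell}H_jv_kv_k^TH_j^T,\qquad e_\ell=v_\ell^TH_j^TB_\ell^{-1}H_jv_\ell,\qquad\theta_\ell=\|B_\ell^{-1}H_jv_\ell\|.$$

Since $B_\ell\succeq I/\gamma$, both $e_\ell$ and $\theta_\ell^2$ are $O(\|v_\ell\|^2)$. The constants in $O(\cdot)$ depend only on $\gamma$, $P$ and the channel matrices.

Removing the term $k=\ell$ from $B_\ell$ multiplies its determinant by $1-e_\ell$. Telescoping within each class gives

$$C_{BC}(\gamma P')=-\tfrac12\sum_\ell\log(1-e_\ell)=\tfrac12\sum_\ell e_\ell+O(\delta). \tag{10}$$

A layer with $\theta_\ell=0$ has $e_\ell=0$. It carries independent Gaussian noise, is not polled, and is left out of the sums of rates below.

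Fix any other layer, and drop the index $\ell$ where no confusion arises. Define the unit receive filter $w=B_\ell^{-1}H_jv_\ell/\theta$, and

$$b_k=w^TH_jv_k,\qquad\sigma^2=\sum_{k<\ell}b_k^2,\qquad p=\sum_{k\ge\ell}b_k^2,\qquad\nu=1+\sigma^2+p,\qquad x_\ell=\theta^2\nu.$$

Then $b_\ell=e_\ell/\theta$ and $p+1/\gamma=w^TB_\ell w=e_\ell/\theta^2$. Thus

$$b_\ell=\theta(p+1/\gamma),\qquad e_\ell=\theta^2(p+1/\gamma). \tag{11}$$

For a small $\epsilon>0$, set

$$Q_\ell=\tfrac12\theta^2(1-1/\gamma)^2,\qquad R_\ell=\tfrac12(x_\ell-x_\ell^2)-\tfrac12\theta^2\sigma^2-Q_\ell-2\epsilon. \tag{12}$$

By (11),

$$R_\ell=\frac{e_\ell}2+\frac{Q_\ell}{\gamma-1}-\frac{x_\ell^2}2-2\epsilon. \tag{13}$$

Note that $\nu$ is bounded and $e_\ell\ge\theta^2/\gamma$. For small $\delta$, and then small $\epsilon$, we therefore have $x_\ell\le\frac12$ and $R_\ell>0$. Also $\sum_\ell x_\ell^2=O(\delta)$.

For an inner block of length $m$, generate $N_\ell=\lceil e^{mR_\ell}\rceil$ bins. Each bin contains $N_\ell'=\lceil e^{m\theta^2\sigma^2/2}\rceil$ codewords. All codewords, in all layers, are independent $\mathcal N(0,I_m)$.

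### B. Encoding

The layer messages $M_\ell\in\{1,\dots,N_\ell\}$ are independent and uniform. The transmitter constructs vectors $A_1,\dots,A_L\in\mathbb R^m$ in order.

At layer $\ell$, let $s$ be the unit vector along $\sum_{k<\ell}b_kA_k$, or a fixed unit vector if $\sigma=0$. From bin $M_\ell$, select the codeword $U$ that maximizes $\xi=\langle U,s\rangle$. With a fresh $\zeta\sim\mathcal N(0,1)$, put

$$A_\ell=U+(\zeta-\xi)s. \tag{14}$$

The selection depends only on the components of the codewords along $s$. So, given the earlier layers, $A_\ell$ is exactly $\mathcal N(0,I_m)$. Hence $A_1,\dots,A_L$ are i.i.d.

The transmitted block is the $t\times m$ matrix $\sum_\ell v_\ell A_\ell^T$. If its energy exceeds $mP$, zero is sent instead.

### C. Processing at the agents

For layer $\ell$, assign $r_\ell=\lceil e^{m(Q_\ell+2\epsilon)}\rceil$ agents of its class to the positions of Lemma 5. Each applies the filter $w$. Unless the block was replaced by zero, it obtains

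$$y=T+z,\qquad T=\sum_kb_kA_k,$$

where $z\sim\mathcal N(0,I_m)$ is independent across agents.

A codeword $u$ of this layer *passes* if $\langle u,y\rangle\ge m\theta\nu$. An agent is flagged if some codeword passes. A flagged agent whose group is polled reports the smallest index of a bin that contains a passing codeword. Every other agent reports $0$.

After each group, the destination feeds back a bit. It equals $1$ if the first nonzero report came from this group, and the polling then stops.

### D. Decoding

The estimate $\hat M_\ell$ is the nonzero report from the earliest position, or $1$ if there is none.

### E. Error analysis

Let $m\to\infty$ with all other parameters fixed. Since $P'<P$, the block is replaced by zero with vanishing probability. It suffices to analyze the system without this replacement.

Let $\mathcal G$ denote the codebooks, the messages and all other randomness at the transmitter. Given $\mathcal G$, the agents assigned to a layer behave independently and identically. Let $\pi_1$ be the conditional probability that $U$ passes at one agent. Let $\pi_2$ be the conditional probability that some codeword outside bin $M_\ell$ passes.

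*1) The transmitted codeword.* The variable $\xi$ is the maximum of $N_\ell'$ independent standard Gaussians, so $\xi/\sqrt m\to\theta\sigma$ in probability. By (14), (11) and the law of large numbers,

$$\frac{\|U\|^2}m\to1+\theta^2\sigma^2,\qquad\frac{\langle U,T\rangle}m\to b_\ell+\theta\sigma^2=\theta\nu-\theta(1-1/\gamma).$$

Given $\mathcal G$, $\langle U,z\rangle$ is $\mathcal N(0,\|U\|^2)$. Therefore, in probability,

$$-\frac1m\log\pi_1\to\frac{\theta^2(1-1/\gamma)^2}{2(1+\theta^2\sigma^2)}\le Q_\ell.$$

So the event $\mathcal E=\{\pi_1\ge e^{-m(Q_\ell+\epsilon)}\}$ has probability tending to one.

*2) The other bins.* A codeword $u$ outside bin $M_\ell$ is independent of $y$, and $y\sim\mathcal N(0,\nu I_m)$. Hence $\mathrm Ee^{\theta\langle u,y\rangle}=(1-x_\ell)^{-m/2}$. By the Chernoff bound, $u$ passes with probability at most

$$e^{-mx_\ell}(1-x_\ell)^{-m/2}\le e^{-m(x_\ell-x_\ell^2)/2}.$$

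The union bound and (12) give $\mathrm E\pi_2\le4e^{-m(Q_\ell+2\epsilon)}$.

*3) The layer error.* An error requires that no agent is flagged, or that a wrong bin passes at the earliest flagged agent. Given $\mathcal G$, these events have probabilities at most $e^{-r_\ell\pi_1}$ and $\pi_2/\pi_1$. Thus

$$\Pr(\hat M_\ell\ne M_\ell)\le\Pr(\mathcal E^c)+\exp(-e^{m\epsilon})+4e^{-m\epsilon}\to0. \tag{15}$$

### F. Link rates and outer code

Let $\alpha_k$ be the probability that position $k$ sends a nonzero report. Lemma 5, applied conditionally on $\mathcal G$, gives $\sum_k\alpha_k\le1+\eta$. This holds also when the block is replaced by zero.

The report of position $k$ has entropy at most $\alpha_k\log(eN_\ell/\alpha_k)$. By concavity, the entropies of the reports of layer $\ell$ add up to at most

$$(1+\eta)(\log N_\ell+\log r_\ell+1)+1. \tag{16}$$

The layer has $O(m)$ feedback bits, of which at most one equals $1$. By the same argument, their entropies add up to $O(\log m)$.

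Now fix a large $m$ and any $r\ge\max_\ell r_\ell$. Send many inner blocks, with independent codebooks and independent transmitter randomness. Their messages are the symbols of an outer random code with i.i.d. uniform entries, so the blocks are i.i.d. over the ensemble. Rotate the assignment of agents cyclically, so that every agent of a class holds each position equally often.

Run each polling round for all blocks together. The number of rounds is fixed, so they fit in a negligible number of idle channel uses. Each agent compresses its reports for each position by a fixed-length source code, at a rate just above their entropy. The destination does the same with its feedback bits. There are finitely many such sequences, so all are delivered correctly with probability tending to one.

Put $R=\sum_\ell R_\ell$ and $Q=\sum_\ell Q_\ell$. By (15) and Fano's inequality, the outer code achieves rate $R-o(1)$, where $o(1)$ refers to $m\to\infty$. The feedback rate is $o(1)$. By (16), the links need a total rate

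$$C=(1+\eta)(R+Q+2L\epsilon)+o(1),$$

divided equally within each class. The power and link constraints hold for every realization of the randomness. We may therefore fix a realization with small error probability.

By (10) and (13),

$$R-\frac{R+Q}\gamma=\Big(1-\frac1\gamma\Big)\Big(R-\frac Q{\gamma-1}\Big)\ge\Big(1-\frac1\gamma\Big)C_{BC}(\gamma P')-O(\delta)-2L\epsilon.$$

Both $R$ and $Q$ are bounded uniformly in $\delta$, and $C_{BC}$ is continuous. Choose $P'$ close to $P$, then $\delta$ small, then $\epsilon$ and $\eta$ small, and then $m$ large. This proves (4).

Finally, suppose that only the transmitter hears the feedback. Every $H_j$ is nonzero, so it can send common data to all agents at some fixed positive rate with power $P$. It forwards each feedback message in this way. The added fraction of time is $o(1)$. ∎

## Appendix C. Proof of Proposition 4

The case $C=0$ is the point-to-point coding theorem, so let $C>0$. Let $W$ be as in Section IV, with $N=1$. Let $\tilde Y=X+\tilde Z$ be obtained from $W$ by adding independent Gaussian noise of variance $1-1/\gamma$. Then $\tilde Z$ is standard Gaussian and independent of $(M,V)$.

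### A. Upper bound

Let $V$ be the conference transcript. Facts (a) and (b) hold for it, so Lemma 1 applies. For $\gamma>1$,

$$I(M;V,\tilde Y)\le\tfrac n2\log(1+\gamma P)+\frac{H(V|M)}{\gamma-1}.$$

Also,

$$I(M;V,\tilde Y)=I(M;\tilde Y)+I(M;V|\tilde Y)\le n(C_0+C)-H(V|M).$$

Combining these as in Proposition 2 gives $I(M;V,\tilde Y)\le nR^*(C+C_0)$.

It remains to replace $\tilde Y$ by an actual observation. We use a transport argument in the manner of [26]. Let $d_i=I(Z_i;V|M)$. The noises are independent, so $\sum_id_i\le H(V)\le nC$. Choose a receiver $i$ with $d_i\le nC/r$.

Let $g(\cdot|v)$ be the density of $\tilde Y$ given $V=v$, and let $x_\mu$ be the codeword of message $\mu$. Define

$$\psi_{\mu,v}(z)=\log\frac{\phi(z)}{g(x_\mu+z|v)}=-\log\sum_{\mu'}\Pr(\mu'|v)\,e^{\langle z,x_{\mu'}-x_\mu\rangle-\|x_{\mu'}-x_\mu\|^2/2}.$$

Its gradient is a convex combination of the vectors $x_\mu-x_{\mu'}$, so it is $2\sqrt{nP}$-Lipschitz.

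We have $I(M;\tilde Y|V)=\mathrm E\psi_{M,V}(\tilde Z)$. Using $g$ as a reference density for $Y_i$ gives

$$I(M;Y_i|V)\le d_i+\mathrm E\psi_{M,V}(Z_i).$$

The average divergence of the law of $Z_i$ given $(M,V)$ from $\phi$ is $d_i$. Lemma 4 and Jensen's inequality now yield

$$\tfrac1nI(M;V,Y_i)\le R^*(C+C_0)+\frac Cr+\sqrt{\frac{8PC}r}.$$

Receiver $i$ must decode, so Fano's inequality gives the upper bound.

### B. Achievability

Put $C'=C+C_0$, and let $\gamma>1$ attain the minimum in $R^*(C')$. Fix $\epsilon>0$. Proposition 3 provides a code for the network of Section II, with some number $r_0$ of agents, such that

$$H(V)\le nC',\qquad H(M|V)\le n\epsilon,\qquad I(M;V)\ge n(R^*(C')-\epsilon).$$

By Proposition 1, we may take it to use feedback to the agents only, with codewords of energy at most $nP$.

We first show that one extra observation reveals about $nC_0$ nats of $V$. By (5) and (6),

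$$I(X;W)\ge\frac{\gamma I(M;V)-nC'}{\gamma-1}\ge n\big(\tfrac12\log(1+\gamma P)-\epsilon'\big),\qquad\epsilon'=\frac{\gamma\epsilon}{\gamma-1}.$$

The entropy power inequality then gives

$$e^{2h(\tilde Y)/n}\ge2\pi e\big[(P+1/\gamma)e^{-2\epsilon'}+1-1/\gamma\big]\ge2\pi e(1+P)e^{-2\epsilon'}.$$

So $I(M;\tilde Y)\ge n(C_0-\epsilon')$. Since $I(V;\tilde Y)\ge I(M;\tilde Y)-H(M|V)$,

$$H(V|\tilde Y)\le n(C+\epsilon+\epsilon'). \tag{17}$$

Now take $r\ge r_0$ receivers and many copies of this code, whose messages are the symbols of an outer random code. In each copy, $r_0$ receivers act as the agents. All ordered choices of them are used equally often.

List the link symbols of a copy in time order as $V_1,V_2,\dots$. At step $u$, each receiver in turn collects the symbols $V_u$ of the copies in which it is their sender. It announces a Slepian–Wolf bin index of this sequence. Once these indices are decoded, everyone can compute the feedback needed for the next step.

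A listener knows $V_1,\dots,V_{u-1}$. In all but a fraction at most $r_0/r$ of the sender's copies, it is not an agent. In those copies its observation has the same joint law with $V$ as $\tilde Y$ has. One bin index therefore serves all listeners. By the chain rule, the conference needs, per copy, any length greater than

$$H(V|\tilde Y)+\frac{r_0}rH(V)\le n\Big(C+\epsilon+\epsilon'+\frac{r_0}rC'\Big).$$

Every receiver thus learns $V$ in every copy, and can decode an outer code of any rate below $I(M;V)/n$. Let $r\to\infty$ and then $\epsilon\to0$. Applying the result to conference rates slightly below $C$, and using the continuity of $R^*$, completes the proof. ∎

## References

[1] A. Sanderovich, S. Shamai and Y. Steinberg, "Distributed MIMO receiver - Achievable rates and upper bounds," arXiv, Oct. 2007.

[2] A. Sanderovich, S. Shamai, Y. Steinberg and G. Kramer, "Communication via decentralized processing," *IEEE Trans. Inf. Theory*, 2008.

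[3] B. Schein and R. Gallager, "The Gaussian parallel relay network," *Proc. ISIT*, 2000.

[4] S. C. Draper, B. J. Frey and F. R. Kschischang, "Interactive decoding of a broadcast message," *Proc. Allerton Conf.*, 2003.

[5] R. Dabora and S. D. Servetto, "Broadcast channels with cooperating decoders," *IEEE Trans. Inf. Theory*, 2006.

[6] Y. Oohama, "The rate-distortion function for the quadratic Gaussian CEO problem," *IEEE Trans. Inf. Theory*, 1998.

[7] I. Estella Aguerri, A. Zaidi, G. Caire and S. Shamai, "On the capacity of cloud radio access networks with oblivious relaying," *IEEE Trans. Inf. Theory*, 2019.

[8] B. Chern and A. Özgür, "Achieving the capacity of the N-relay Gaussian diamond network within log N bits," arXiv:1207.5660.

[9] X. Wu, L. P. Barnes and A. Özgür, "'The capacity of the relay channel': Solution to Cover's problem in the Gaussian case," *IEEE Trans. Inf. Theory*, 2019.

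[10] J. Liu and A. Özgür, "Capacity upper bounds for the relay channel via reverse hypercontractivity," arXiv:1811.11303.

[11] A. El Gamal, A. Gohari and C. Nair, "A strengthened cutset upper bound on the capacity of the relay channel and applications," arXiv:2101.11139.

[12] X. Wu, A. Özgür, M. Peleg and S. Shamai, "New upper bounds on the capacity of primitive diamond relay channels," *Proc. ITW*, 2019.

[13] D. Gündüz, Y. Liu and Y. Liu, "An improved upper bound on the capacity of the primitive diamond relay channel," arXiv:2610.12034.

[14] C. Borell, "Positivity improving operators and hypercontractivity," *Math. Z.*, 1982.

[15] H. Sato, "An outer bound to the capacity region of broadcast channels," *IEEE Trans. Inf. Theory*, 1978.

[16] A. Gohari and C. Nair, "Outer bounds for multiuser settings: The auxiliary receiver approach," *IEEE Trans. Inf. Theory*, 2022.

[17] M. Braverman, A. Garg, T. Ma, H. L. Nguyen and D. P. Woodruff, "Communication lower bounds for statistical estimation problems via a distributed data processing inequality," *Proc. STOC*, 2016.

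[18] M. Costa, "Writing on dirty paper," *IEEE Trans. Inf. Theory*, 1983.

[19] A. Joseph and A. R. Barron, "Fast sparse superposition codes have near exponential error probability for R < C," *IEEE Trans. Inf. Theory*, 2014.

[20] R. Venkataramanan, T. Sarkar and S. Tatikonda, "Lossy compression via sparse linear regression: Computationally efficient encoding and decoding," *IEEE Trans. Inf. Theory*, 2014.

[21] U. Hadar and O. Shayevitz, "Distributed estimation of Gaussian correlations," *IEEE Trans. Inf. Theory*, 2019.

[22] D. Gesbert and M.-S. Alouini, "How much feedback is multi-user diversity really worth?" *Proc. ICC*, 2004.

[23] S. Vishwanath, N. Jindal and A. Goldsmith, "Duality, achievable rates, and sum-rate capacity of Gaussian MIMO broadcast channels," *IEEE Trans. Inf. Theory*, 2003.

[24] W. Yu and J. M. Cioffi, "Sum capacity of Gaussian vector broadcast channels," *IEEE Trans. Inf. Theory*, 2004.

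[25] M. Talagrand, "Transportation cost for Gaussian and other product measures," *Geom. Funct. Anal.*, 1996.

[26] Y. Polyanskiy and Y. Wu, "Wasserstein continuity of entropy and outer bounds for interference channels," *IEEE Trans. Inf. Theory*, 2016.
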